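# The $1D$-wave bottom-strange baryons from heavy quark symmetry: spins and reversed pionic decays of $\Xi_b(6327)^0$ and $\Xi_b(6333)^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark models assign $J^P=3/2^+$ and $5/2^+$ to $\Xi_b(6327)^0$ and $\Xi_b(6333)^0$, and predict that their main pionic modes are $\Xi_b'\pi$ and $\Xi_b^*\pi$, respectively. We examine both statements with heavy quark spin symmetry, using no wave functions and no decay model.

(i) Keeping the finite $\Sigma_b^{(*)}$ widths, we bound the $\Lambda_b\pi$ line shape in $\Xi_b(6333)^0\to\Lambda_b^0K^-\pi^+$ for arbitrary couplings. Among positive-parity states of any spin, only $J=5/2$ with light spin $j=2$ can give the dominant $\Sigma_b^*$ peak reported by LHCb.

(ii) With this ordering, the measured decays of $\Lambda_b(6152)^0$ and $\Lambda_c(2880)^+$, transferred by flavor symmetry, reverse the predicted pionic pattern. We obtain $\Gamma[\Xi_b'\pi]/\Gamma[\Xi_b^*\pi]<0.3$ for $\Xi_b(6327)^0$ and $1.1$–$1.9$ for $\Xi_b(6333)^0$. The quark-model values are $1.6$–$2.4$ and $0.02$–$0.25$. A double ratio of yields in $\Xi_b^0\pi^+\pi^-$ separates the two predictions by a factor of about 30 or more.

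## I. INTRODUCTION

Excited singly heavy baryons form doublets whose members differ only in the orientation of the heavy quark spin. Two candidates for $1D$ doublets are known in the bottom sector. The first is $\Lambda_b(6146)^0$, $\Lambda_b(6152)^0$ [1]. The second was found by LHCb in $\Lambda_b^0K^-\pi^+$ [2], with

$$m[\Xi_b(6327)^0]=6327.28\ \text{MeV},\qquad \Gamma<2.20\,(2.56)\ \text{MeV},$$
$$m[\Xi_b(6333)^0]=6332.69\ \text{MeV},\qquad \Gamma<1.60\,(1.92)\ \text{MeV},$$

where the limits are at 90% (95%) credibility. In this final state the lighter baryon decays mostly through $\Sigma_b^+K^-$. For the heavier one, about half of the events are nonresonant, and a $\Sigma_b^{*+}$ peak dominates the remainder.

Wang, Zhou, Xiao and Zhong [3] identified the pair with the $\lambda$-mode $1D$ states of $J^P=3/2^+$ and $5/2^+$ in the chiral quark model (ChQM), in line with earlier predictions [4,5]. They proposed $\Xi_b'\pi$ as the channel in which to confirm the lighter state, and $\Xi_b^*\pi$ for the heavier one. The quark pair creation (QPC) model gives the same pattern [5,6].

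These conclusions depend on the relative strength of $P$- and $F$-wave emission, and the models have difficulty with just this quantity. They predict that a $3/2^+$ $\Lambda_b(6146)^0$ decays mainly to $\Sigma_b\pi$, where no significant signal is seen [1,5]. This has led to the proposal that the $\Lambda_b$ doublet is inverted [7,8].

In the present work we leave all couplings free. We show that the kaon line shape fixes the order of the $\Xi_b$ doublet whatever their values, and then take the pion couplings from data.

Several ingredients are known. The spin-symmetry weights are due to Isgur and Wise [9]. That $\Lambda_c(2880)^+$ decays as if by a pure $F$ wave was noted in Refs. [10,11], and the problem of its missing $P$ wave was discussed in Ref. [12]. A qualitative role for the $F$ wave in the $\Lambda_b$ doublet was suggested in Ref. [13]. Sequential three-body decays were used as a spin analyzer for $\Lambda_c(2765)$ in Ref. [14]. To our knowledge, the line-shape bound and the reversal of the $\Xi_b$ decay pattern are new.

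Section II sets up the formulas, Sec. III applies them to the kaon and pion channels, and Sec. IV is a summary.

## II. HEAVY QUARK SPIN SYMMETRY

Consider a baryon of spin $J$ whose light degrees of freedom have spin $j$. It emits a pseudoscalar meson in the partial wave $L$ and becomes a ground-state sextet baryon, $S$ ($1/2^+$) or $S^*$ ($3/2^+$). Its parity is then $(-1)^{L+1}$. We make two standard approximations.

**(A)** The decay vertex does not act on the heavy quark spin. Physical masses are used in the kinematics.

**(B)** Across the small energy interval between the $S$ and $S^*$ channels, the rate in wave $L$ follows the threshold law $\gamma_Lq^{2L+1}$, where $q$ is the meson momentum. The constants $\gamma_L\ge0$ are arbitrary.

Let $\mathbf s$ be the light spin of the sextet, with $s=1$, and $\mathbf s_Q$ the heavy quark spin. By (A), $\mathbf j=\mathbf L+\mathbf s$ is conserved, so $|j-1|\le L\le j+1$. The projector onto $S$ is $(1-2\,\mathbf s\cdot\mathbf s_Q)/3$. The projection theorem gives

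$$\langle\mathbf s\cdot\mathbf s_Q\rangle=\frac{\langle\mathbf s\cdot\mathbf j\rangle\langle\mathbf j\cdot\mathbf s_Q\rangle}{j(j+1)} .$$

The weight of $S$ in wave $L$ is therefore

$$w_L=\frac13\left\{1-\frac{[j(j+1)+2-L(L+1)]\,[J(J+1)-j(j+1)-\tfrac34]}{2j(j+1)}\right\},\tag{1}$$

with $w_1=1/3$ for $j=0$. The weight of $S^*$ is $1-w_L$. This reproduces the result of Ref. [9]. Table I lists every positive-parity state that has a $P$ wave.

**Table I.** Weights $w_L$. A dash marks a forbidden wave.

| $(j,J)$ | $(0,\frac12)$ | $(1,\frac12)$ | $(1,\frac32)$ | $(2,\frac32)$ | $(2,\frac52)$ |
|---|---|---|---|---|---|
| $w_1$ | 1/3 | 2/3 | 1/6 | 5/6 | 0 |
| $w_3$ | – | – | – | 0 | 5/9 |

The $\Xi_b(6333)^0$ lies only 8.7 MeV above the $\Sigma_b^{*+}K^-$ threshold, which is less than the $\Sigma_b^*$ width. Its kaon decay must therefore be treated as a three-body process. Let $m$ be the $\Lambda_b\pi$ mass, $k$ the kaon momentum in the parent frame, and $p$ the pion momentum in the $\Lambda_b\pi$ frame.

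The sequential amplitude is a sum over $L$ and over the intermediate spin $J'=1/2,\,3/2$. Each term is proportional to

$$\frac{k^Lp}{m-M_{J'}+i\Gamma_{J'}(m)/2}\,\Big[Y_L(\hat{\mathbf k})\otimes[Y_1(\hat{\mathbf p})\otimes\chi_{\Lambda_b}]_{J'}\Big]_{JM}.$$

The bracketed functions are orthonormal, so all interference terms vanish after integration over angles. This holds for any polarization of the parent. The phase space is proportional to $kp\,dm$, and we obtain

$$\rho(m)\equiv\frac{d\Gamma}{dm}=\sum_L\frac{\gamma_Lk^{2L+1}}{2\pi}\big[w_La(m)+(1-w_L)a_*(m)\big]+c\,kp,\tag{2}$$

where

$$a_{(*)}(m)=\frac{\Gamma_{(*)}(m)}{(m-M_{(*)})^2+\Gamma_{(*)}^2(m)/4},\qquad \Gamma_{(*)}(m)=\Gamma_{(*)}\frac{p^3(m)}{p^3(M_{(*)})}.\tag{3}$$

The last term of Eq. (2), with $c\ge0$ arbitrary, is an incoherent nonresonant component of the kind used in the LHCb fit [2].

For $\Sigma_b^+$ we use $M=5810.56$ MeV and $\Gamma=5.0$ MeV. For $\Sigma_b^{*+}$ we use $M_*=5830.32$ MeV and $\Gamma_*=9.4$ MeV. The $\Lambda_b$, $K^-$ and $\pi^+$ masses are 5619.60, 493.68 and 139.57 MeV [15]. All numerical results below are direct evaluations of the displayed formulas.

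## III. CALCULATIONS AND RESULTS

### A. Kaon channel and spin assignment

#### 1. An ambiguity of the two-body rates

The usual argument for the assignment is that $P$-wave emission takes the $3/2^+$ state to $\Sigma_bK$ and the $5/2^+$ state to $\Sigma_b^*K$.

Table I shows that an inverted doublet decaying by an $F$ wave gives the same pattern. The heavier state, now $3/2^+$, would decay only to $\Sigma_b^*K$. The lighter one, with kaon momenta of 146 and 55 MeV, would have

$$\frac{\Gamma[\Sigma_bK]}{\Gamma[\Sigma_b^*K]}=\frac54\left(\frac{146}{55}\right)^7\sim10^3 .$$

Two-body branching ratios thus fix the order only if the $P$ wave is assumed to dominate. This is natural near threshold. However, the $P$ wave turns out to be strongly suppressed in the pion channel, so an argument free of this assumption is needed.

#### 2. A bound on the line shape

Take the three points $m_1=M$, $m_2=(M+M_*)/2$ and $m_3=M_*$, and define

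$$D=\frac{\rho(m_3)}{\rho(m_1)},\qquad C=\frac{\rho(m_3)}{\rho(m_2)} .\tag{4}$$

$D$ compares the spectrum at the $\Sigma_b^*$ mass with that at the $\Sigma_b$ mass. $C$ compares it with the midpoint between them.

**Bound.** *Let $\Xi_b(6333)^0$ have positive parity and any $(j,J)\neq(2,5/2)$. Then, for all values of $\gamma_L$ and $c$ in Eq. (2),*

$$D<0.67,\tag{5}$$

*and the resonant part alone has $D<0.48$. For the inverted assignment $(2,3/2)$ one has in addition $C<0.75$.*

To derive this, we evaluate Eq. (3) at the three points (Table II).

**Table II.** Kinematics and line shapes for $\Xi_b(6333)^0$.

| | $m_1$ | $m_2$ | $m_3$ |
|---|---|---|---|
| $m$ (MeV) | 5810.56 | 5820.44 | 5830.32 |
| $k$ (MeV) | 162.9 | 131.0 | 89.3 |
| $p$ (MeV) | 128.2 | 141.9 | 155.0 |
| $a$ (MeV$^{-1}$) | 0.8000 | 0.0622 | 0.0216 |
| $a_*$ (MeV$^{-1}$) | 0.01337 | 0.0652 | 0.4255 |

A single wave $L$ with weight $w$ then has

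$$D_L(w)=(0.548)^{2L+1}\,\frac{0.0216\,w+0.4255\,(1-w)}{0.8000\,w+0.01337\,(1-w)},\tag{6}$$

$$C_L(w)=(0.681)^{2L+1}\,\frac{0.0216\,w+0.4255\,(1-w)}{0.0622\,w+0.0652\,(1-w)}.\tag{7}$$

The nonresonant term has $D=0.66$ and $C=0.74$. Every term in Eq. (2) is nonnegative, so the ratio for the sum cannot exceed the largest ratio among its terms. It is enough to bound each wave separately.

In Eq. (6) the numerator decreases with $w$ and the denominator increases. Hence $D_L(w)$ decreases with both $w$ and $L$. Positive parity requires odd $L$, which leaves two cases.

- For $L\ge3$ and any $w$, we have $D_L(w)\le D_3(0)=0.47$.
- For $L=1$, Table I is exhaustive. It gives $w_1\ge1/6$ unless $(j,J)=(2,5/2)$, so $D_1(w_1)\le D_1(1/6)=0.41$.

This proves both statements about $D$. The state $(2,3/2)$ has only two waves, with $C_1(5/6)=0.45$ and $C_3(0)=0.44$. Together with the nonresonant value, this proves the statement about $C$.

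For the remaining state $(2,5/2)$, the $P$ wave gives

$$D_1(0)=5.2,\qquad C_1(0)=2.1 .\tag{8}$$

Its $D$ is eleven times that of any competing wave.

The finite width is what removes the ambiguity of the two-body rates. In an $F$ wave, the factor $k^7$ falls by a factor of 67 between $m_1$ and $m_3$, while $a_*$ rises only by a factor of 32. A decay that proceeds entirely through $\Sigma_b^*$ then shows no peak at the $\Sigma_b^*$ mass.

We now compare with the data. Suppose the resonant events form $\Sigma_b$ and $\Sigma_b^*$ peaks with yields $N$ and $N_*$, so that their heights are roughly in the ratio $N/\Gamma:N_*/\Gamma_*$. Allowing for the $\Sigma_b^*$ tail of Eq. (8), the resonant part has

$$D\approx(0.19+1.9\,N/N_*)^{-1}.$$

This is already about 0.9 for $N_*=2N$, and it grows as $\Sigma_b^*$ becomes more dominant. The dominant $\Sigma_b^*$ peak reported in Ref. [2] is therefore incompatible with the bound. For positive parity we conclude that

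$$\Xi_b(6333)^0:\quad J^P=5/2^+,\quad j=2.\tag{9}$$

Its doublet partner $\Xi_b(6327)^0$ then has $J^P=3/2^+$. The weight $w_1=5/6$ accounts for the observed dominance of $\Sigma_bK$ in that state.

Ref. [2] quotes no uncertainties for the resonant fractions, so we attach no confidence level to Eq. (9). It is as firm as the reported peak.

#### 3. Stability and a test of the parity

The errors of the input masses and widths change $D_3(0)$ by about 20%. Blatt–Weisskopf factors with a radius as large as $5\ \text{GeV}^{-1}$ raise $D_3(0)$ to 0.52 and $D_1(1/6)$ to 0.57. Neither effect alters Eq. (5).

The case $L\ge3$ does not use approximation (A) at all. For $L=1$, violating Eq. (5) requires $w_1\lesssim0.10$. The inverted assignment has $w_1=5/6$, so no correction of order $\Lambda_{\rm QCD}/m_b$ can rescue it. The exclusion of $(1,3/2)$, with $w_1=1/6$, has a smaller margin. That hypothesis can be checked separately, because $j^P=1^+$ allows $P$-wave decays to $\Lambda_b\bar K$ and $\Xi_b\pi$, while $j^P=2^+$ forbids these channels.

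For negative parity, Eq. (1) gives $w_0\in\{0,1\}$ and $w_2\in\{0,\frac29,\frac12,\frac79\}$. From Eq. (6), $D_0(1)=0.015$, $D_2(2/9)=0.09$ and $D_4(0)=0.14$. Only waves with $w=0$ and $L=0$ or $2$ can therefore violate Eq. (5).

These waves can be distinguished by the angle $\theta$ between the kaon and the pion in the $\Lambda_b\pi$ frame. A $\Sigma_b^*$ of helicity $\pm1/2$ decays as $1+P_2(\cos\theta)$, and one of helicity $\pm3/2$ as $1-P_2(\cos\theta)$. The population of helicity $h$ is proportional to $\langle L0;\frac32h|Jh\rangle^2$. For $J=L+3/2$, the two populations are in the ratio $3(L+1):(L+3)$, so

$$W(\theta)\propto1+A\,P_2(\cos\theta),\qquad A=\frac{L}{2L+3}.\tag{10}$$

For $J=1/2$ only helicity $\pm1/2$ occurs, and $A=1$. As Table III shows, measuring $D$ and $A$ would test the parity that we have assumed.

**Table III.** All single waves that can violate Eq. (5).

| $J^P$ | $j$ | $L$ | $D$ | $A$ |
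|---|---|---|---|---|
| $5/2^+$ | 2 | 1 | 5.2 | 1/5 |
| $3/2^-$ | 1 | 0 | 17 | 0 |
| $1/2^-$ | 1 | 2 | 1.6 | 1 |
| $7/2^-$ | 3 | 2 | 1.6 | 2/7 |

### B. Pion channels

For a $j^P=2^+$ doublet, write $P(q)=\gamma_1q^3$ and $F(q)=\gamma_3q^7$ for pion emission. For each parent, let $q$ and $q_*$ be the momenta in its $S\pi$ and $S^*\pi$ channels. Table I gives

$$\begin{aligned}
\Gamma[\tfrac32^+\to S\pi]&=\tfrac56P(q), &\quad \Gamma[\tfrac32^+\to S^*\pi]&=\tfrac16P(q_*)+F(q_*),\\
\Gamma[\tfrac52^+\to S\pi]&=\tfrac59F(q), &\quad \Gamma[\tfrac52^+\to S^*\pi]&=P(q_*)+\tfrac49F(q_*).
\end{aligned}\tag{11}$$

With $x=P(q_*)/F(q_*)$, the ratios $R_J=\Gamma[S\pi]/\Gamma[S^*\pi]$ are

$$R_{3/2}=\frac{5\alpha x}{6+x},\qquad R_{5/2}=\frac{5\beta}{4+9x},\tag{12}$$

where $\alpha=(q/q_*)^3$ and $\beta=(q/q_*)^7$. These factors are listed in Table IV.

**Table IV.** Masses and momenta (MeV) for charged pion emission. The $\Sigma_Q^{(*)}$ masses are averaged over the two charge states involved.

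| Parent (mass) | $M_S$, $M_{S^*}$ | $q$ | $q_*$ | Factor |
|---|---|---|---|---|
| $\Lambda_b$ (6146.2) | 5813.1, 5832.5 | 294.2 | 273.7 | $\alpha=1.242$ |
| $\Lambda_b$ (6152.5) | 5813.1, 5832.5 | 300.8 | 280.4 | $\beta=1.635$ |
| $\Lambda_c$ (2881.6) | 2453.9, 2518.4 | 374.2 | 314.1 | $\beta=3.41$ |
| $\Xi_b$ (6327.3) | 5935.0, 5955.3 | 355.2 | 334.6 | $\alpha=1.196$ |
| $\Xi_b$ (6332.7) | 5935.0, 5955.3 | 360.7 | 340.1 | $\beta=1.507$ |

As a check, the ChQM widths of Ref. [3] give $R_{3/2}=1.94$ and $R_{5/2}=0.25$. Equation (12) returns $x=2.9$ from each. The QPC ratios of Refs. [5,6] correspond to $x\ge2.2$.

#### 1. The ratio $x$ from the nonstrange partners

The $\Lambda_b$ and $\Xi_b$ doublets lie about 530 and 539 MeV above their ground states. As in Ref. [5], we take them to belong to one flavor antitriplet.

The splitting $M_{5/2}-M_{3/2}$ comes from the heavy quark chromomagnetic operator, which is a flavor singlet. It is therefore the same for both doublets in the SU(3) limit. By Eq. (9) it is $+5.41$ MeV for $\Xi_b$, and its measured magnitude for $\Lambda_b$ is 6.34 MeV. The normal order requires SU(3) breaking of 17%, whereas the inversion proposed in Refs. [7,8] requires more than 200%.

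We therefore assign $5/2^+$ to $\Lambda_b(6152)^0$. This agrees with the charm sector, where the lower states $\Lambda_c(2860)$ and $\Xi_c(3055)$ have been measured to be $3/2^+$ [16,17].

For $\Lambda_b(6152)^0$, LHCb finds $\Sigma_b\pi$ and $\Sigma_b^*\pi$ fractions of about one third and one quarter, with significances above $7\sigma$ and $5\sigma$ [1]. We estimate their relative errors as $1/7$ and $1/5$, and take equal efficiencies for the two modes, which share a final state. This gives $1/R_{5/2}=0.75\pm0.18$. For $\Lambda_c(2880)^+$, Belle measures $1/R_{5/2}=0.225\pm0.062\pm0.025$ [10].

Inverting Eq. (12) as $x=(5\beta/R_{5/2}-4)/9$, we find

$$x[\Lambda_b(6152)]=0.24\pm0.17,\qquad x[\Lambda_c(2880)]=-0.02\pm0.13 .\tag{13}$$

The two values agree, and their weighted mean is $0.08\pm0.10$. A form factor that decreases with $q$ would lower $\beta$, and hence lower $x$ further.

The mean value implies $R_{3/2}\simeq0.08$ for $\Lambda_b(6146)^0$, compared with 3.5 in Ref. [5]. This accounts for the absence of a $\Sigma_b\pi$ signal in that state, which was not used as input.

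#### 2. Decay pattern of the $\Xi_b$ doublet

Transferring Eq. (13) to the strange doublet requires one more assumption.

**(C)** The value of $x$ for the $\Xi_b$ doublet does not exceed that of its nonstrange partners.

With flavor symmetry and threshold behavior, $x\propto q_*^{-4}$. This would multiply the two values in Eq. (13) by about 0.5 and 0.75, so (C) leaves room for symmetry breaking. The partial waves of Ref. [5] also satisfy it: there $x$ falls from about 13 for $\Lambda_b$ to about 3 for $\Xi_b$.

At two standard deviations we then have $0\le x<0.3$. Both ratios in Eq. (12) are monotonic in $x$, so

$$\frac{\Gamma[\Xi_b(6327)\to\Xi_b'\pi]}{\Gamma[\Xi_b(6327)\to\Xi_b^*\pi]}<0.29,\qquad
1.1<\frac{\Gamma[\Xi_b(6333)\to\Xi_b'\pi]}{\Gamma[\Xi_b(6333)\to\Xi_b^*\pi]}<1.9 .\tag{14}$$

**The main pionic mode is $\Xi_b^*\pi$ for $\Xi_b(6327)^0$ and $\Xi_b'\pi$ for $\Xi_b(6333)^0$.** Both statements are opposite to those of Refs. [3,5,6].

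Equation (12) shows how much (C) could fail without changing this conclusion:

- $R_{3/2}<1$ holds for all $x<1.2$.
- $R_{3/2}<R_{5/2}$ holds for all $x<0.77$.
- $R_{5/2}>1$ holds for all $x<0.39$.

We test the conclusion in two further ways.

*Dropping the charm input.* The $\Lambda_c(2880)^+$ is subject to $1/m_c$ corrections, and a $j=3$ assignment has been suggested for it [12]. The $\Lambda_b$ value alone gives $x<0.57$ at two standard deviations. Then $R_{3/2}<0.52$ and $R_{5/2}>0.82$, so each ratio still differs from the quark-model values by a factor of at least three.

*Letting the $P$-wave coupling grow with energy.* The $P$ wave is not suppressed in kaon emission. For $\Xi_c(3080)^+$, taken as the $5/2^+$ partner, Belle finds $\Gamma[\Sigma_c^{*++}K^-]/\Gamma[\Sigma_c^{++}K^-]=1.07\pm0.27$ [18]. With $q=340.5$ MeV and $q_*=237.1$ MeV, this gives $x\simeq7$.

The coupling ratio $\sqrt{\gamma_1/\gamma_3}=q_*^2\sqrt x$ is thus $0.149\ \text{GeV}^2$ at a meson energy of 548 MeV. For $\Lambda_b(6152)^0$ it is $0.038\ \text{GeV}^2$ at 313 MeV. Suppose, contrary to (C), that the whole difference is a linear rise with energy. At 368 MeV, the pion energy in $\Xi_b(6333)\to\Xi_b^*\pi$, the ratio would be $0.064\ \text{GeV}^2$. This corresponds to $x=0.31$, and both reversals survive.

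#### 3. Partial widths and an experimental test

The sextet occurs once in $\bar{\mathbf 3}\otimes\mathbf 8$. The flavor dependence of pion emission is therefore that of the operator $\vec\tau_1-\vec\tau_2$ acting on the two light quarks. Its square is 12 for an isoscalar $ud$ pair and 3 for a $us$ pair. Summed over charges, the $\Xi_b$ rates are one quarter of the $\Lambda_b$ rates at equal momentum.

We take $\Lambda_b\pi\pi$ to saturate the width $2.1\pm0.8\pm0.3$ MeV of $\Lambda_b(6152)^0$ [1]. Then $\Gamma[\Sigma_b\pi]=0.70\pm0.30$ MeV. This mode is a pure $F$ wave, so extending the threshold law over the momentum difference gives

$$\Gamma[\Xi_b(6333)\to\Xi_b'\pi]\simeq\frac14\left(\frac{360.7}{300.8}\right)^7(0.70\pm0.30)\ \text{MeV}=0.62\pm0.27\ \text{MeV}.\tag{15}$$

The other three widths follow from Eq. (11) and are shown in Table V.

**Table V.** Two-body pionic widths (MeV) and their ratios. Our ranges correspond to $0\le x\le0.3$. Our widths share a normalization error of 43%, apart from SU(3) breaking and form factors. The normalization cancels in the ratios.

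| | This work | ChQM [3] | QPC [5] | QPC [6] |
|---|---|---|---|---|
| $\Xi_b(6327)\to\Xi_b'\pi$ | 0–0.20 | 1.30 | 0.39 | 0.41 |
| $\Xi_b(6327)\to\Xi_b^*\pi$ | 0.66–0.70 | 0.67 | 0.24 | 0.17 |
| $\Xi_b(6333)\to\Xi_b'\pi$ | 0.62 | 0.41 | 0.09 | 0.02 |
| $\Xi_b(6333)\to\Xi_b^*\pi$ | 0.33–0.55 | 1.64 | 0.58 | 0.96 |
| $R_{3/2}$ | $<0.29$ | 1.9 | 1.6 | 2.4 |
| $R_{5/2}$ | 1.1–1.9 | 0.25 | 0.16 | 0.02 |
| $R_{5/2}/R_{3/2}$ | $>3.9$ | 0.13 | 0.10 | 0.01 |

Our two-body pionic widths add up to 0.7–0.9 MeV for $\Xi_b(6327)^0$ and 1.0–1.2 MeV for $\Xi_b(6333)^0$. Both lie below the LHCb limits. The ChQM sum for $\Xi_b(6333)^0$, 2.05 MeV, exceeds the 95% limit on the total width.

The cleanest test is the last row of Table V. All four modes contribute to $\Xi_b^0\pi^+\pi^-$ through the narrow states $\Xi_b'^-$ and $\Xi_b^{*-}$. In terms of yields,

$$\frac{R_{5/2}}{R_{3/2}}\simeq\frac{N[6333\to\Xi_b'^-\pi^+]\;N[6327\to\Xi_b^{*-}\pi^+]}{N[6333\to\Xi_b^{*-}\pi^+]\;N[6327\to\Xi_b'^-\pi^+]} .\tag{16}$$

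The production rates and secondary branching fractions cancel, and the efficiencies nearly cancel. We predict a value above 3.9, while the three quark-model calculations give at most 0.13.

## IV. SUMMARY

We have studied $\Xi_b(6327)^0$ and $\Xi_b(6333)^0$ using heavy quark spin symmetry with free couplings.

The finite width of $\Sigma_b^*$ makes the $\Lambda_b\pi$ spectrum sensitive to the spin of the parent. Every positive-parity assignment of $\Xi_b(6333)^0$ other than $J=5/2$, $j=2$ obeys the bound (5), which conflicts with the reported $\Sigma_b^*$ peak. The spin assignment of Ref. [3] thus follows without a quark model, including the order of the two levels, which two-body branching ratios alone leave open. Positive parity is an input, and Table III gives a way to test it. The argument does not distinguish $\lambda$ from $\rho$ modes.

With this order, the decays of the nonstrange partners require the $F$ wave to dominate pion emission. Under the flavor assumption (C), $\Xi_b(6327)^0$ then favors $\Xi_b^*\pi$ and $\Xi_b(6333)^0$ favors $\Xi_b'\pi$. A measurement of the double ratio (16) would decide between this pattern and that of the quark models.
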